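\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cint}{c_2^{\mathrm{int}}}

\title[The Critical Slope in the Poincar\'e Problem]
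{The Critical Slope in the Poincar\'e Problem for General-Type Foliations on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal F$ be a foliation of general type on a smooth projective
surface, with Chern numbers $c_1^2(\mathcal F)$, $c_2(\mathcal F)$ and
slope $\lambda(\mathcal F)$. L\"u and Tan asked for the critical slope
below which algebraic integrability can be determined, and at which
counterexamples of Lins Neto's kind appear. We prove that it is $4$.
If $\lambda(\mathcal F)<4$, then $\mathcal F$ has a rational first
integral if and only if a reduced model has a holomorphic first
integral at each singular point. For every rational slope in $[4,8]$,
the Chern numbers and the analytic types of the singularities determine
neither integrability nor the genus of the leaves.

The criterion comes from the sharp inequality
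\[
  c_2^{\mathrm{int}}(\mathcal F)\leq 2c_1^2(\mathcal F)
\]
for foliations without a rational first integral, where
$c_2^{\mathrm{int}}$ is the part of $c_2$ carried by the singular
points with a local first integral. We also exhibit a foliation of
slope $3/4$, which disproves the bound $\lambda\geq1$ suggested by
L\"u and Tan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over the complex numbers.

\subsection*{Background and motivation}

A foliation on a projective surface is \emph{algebraically integrable}
if it has a nonconstant rational first integral, and
\emph{transcendental} otherwise. Poincar\'e asked how to tell the two
cases apart, and Painlev\'e asked how to recognize the genus of the
general leaf in the first case. Lins Neto showed that local data do not
suffice for either task \cite{Lin02}. In his families the singularities
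have constant analytic type, yet some members are transcendental and
others have first integrals of arbitrarily large degree.

L\"u and Tan approached these problems through birational invariants
$c_1^2(\cF)$, $c_2(\cF)$ and $\chi(\cF)=(c_1^2(\cF)+c_2(\cF))/12$,
which extend the modular invariants of a family of curves \cite{LT24}.
The first of them is the volume of $\cF$. When $\cF$ is of general
type, its \emph{slope} is
\[
  \lambda(\cF):=\frac{c_1^2(\cF)}{\chi(\cF)}\in(0,12].
\]
If $\cF$ is moreover algebraically integrable of genus $g$, the
inequality of Cornalba--Harris and Xiao \cite{CH88,Xia87} gives
\begin{equation}\label{eq:CHX}
  \lambda(\cF)\geq\frac{4(g-1)}{g};
\end{equation}
see \cite[Theorem~1.5]{LT24}. Thus a foliation of slope less than $2$
is transcendental. On the other side, Lins Neto's examples of general
type have slope at least $6$ \cite{LLT23}. L\"u and Tan asked whether
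further invariants determine integrability when $\lambda<4$, and
whether counterexamples exist with $\lambda<6$. They combined the two
as follows.

\begin{question}[{\cite[Question~1.7]{LT24}}]\label{q:main}
For which number $\lambda_0$ can algebraic integrability be determined
when $\lambda(\cF)<\lambda_0$, while counterexamples exist when
$\lambda(\cF)\geq\lambda_0$?
\end{question}

The results above give $2\leq\lambda_0\leq6$. We prove that
$\lambda_0=4$. For this we need an analogue of \eqref{eq:CHX} for
transcendental foliations. The closest earlier result is due to Hong,
Lu and Tan, who proved $\lambda\geq4$ for certain double covers of
Riccati foliations \cite{HLT20}. That bound fails in general:
L\"u and Tan found a transcendental foliation of slope $12/7$
\cite[Example~7.1]{LT24}, and guessed that $\lambda\geq1$ always holds.

\subsection*{Locally integrable foliations}

A reduced singularity is \emph{integrable} if it has a nonconstant
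holomorphic first integral. We call $\cF$ \emph{locally integrable} if
all the singularities that occur after reduction are integrable. This
property is birationally invariant and depends only on the analytic
germs of $\cF$ at its singular points.

Take a relatively minimal model, with Zariski decomposition
$K_\cF=P+N$. Put $\beta_p=1/ab$ if the quotient of eigenvalues at $p$
is $-a/b$ with $a,b$ coprime positive integers, and $\beta_p=0$ at the
other singular points. The Chern numbers of \cite{LT24} are
\begin{equation}\label{eq:chern}
  c_1^2(\cF)=P^2,
  \qquad
  c_2(\cF)=\sum_{p\in\Sing(\cF)\setminus\Supp N}\beta_p.
\end{equation}
Let $\Sigma$ be the set of integrable singular points outside
$\Supp N$, and define
\[
  \cint(\cF):=\sum_{p\in\Sigma}\beta_p.
\]

By a \emph{Lins Neto family} we mean an algebraic one-parameter family
of foliations of general type on a fixed surface, with constant Chern
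numbers and singularities of constant analytic type, which has both
transcendental members and algebraically integrable members of
unbounded genus.

\subsection*{Main results}

The first two theorems answer Question~\ref{q:main}.

\begin{theorem}[Integrability below slope four]\label{thm:below}
Let $\cF$ be a foliation of general type on a smooth projective
surface, with $\lambda(\cF)<4$. Then $\cF$ is algebraically integrable
if and only if it is locally integrable. In that case its genus is at
most $4/(4-\lambda(\cF))$.
\end{theorem}

\begin{theorem}[Counterexamples from slope four]\label{thm:above}
Every rational number in $[4,8]$ is the slope of a Lins Neto family of
locally integrable foliations. There is such a family of slope $4$ on
$\bP^1\times\bP^1$.
\end{theorem}

The genus bound in Theorem~\ref{thm:below} is \eqref{eq:CHX}. The new
assertion is that local first integrals force a global one. It follows
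from our main technical result.

\begin{theorem}[Slope inequality for transcendental foliations]
\label{thm:slope}
Let $\cF$ be a transcendental foliation of general type on a smooth
projective surface. Then
\[
  \cint(\cF)\leq2c_1^2(\cF).
\]
In particular, $\lambda(\cF)\geq4$ if $\cF$ is locally integrable.
\end{theorem}

Theorem~\ref{thm:above} shows that the constant is optimal. For a
foliation defined by a holomorphic $1$-form with non-degenerate zeros
on a minimal surface $X$ of general type, the inequality reads
$K_X^2\geq4\chi(\cO_X)$. This is the Severi inequality, which Pardini
proved for all minimal surfaces of maximal Albanese dimension
\cite{Par05}.

Ekedahl, Shepherd-Barron and Taylor conjectured that a foliation which
is $p$-closed modulo almost all primes is algebraically integrable
\cite{ESBT99}. This is open for surfaces; see \cite{Liu26}. We obtain
the following case.

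\begin{corollary}\label{cor:pclosed}
A foliation of general type and slope less than $4$ which is $p$-closed
for almost all primes is algebraically integrable.
\end{corollary}

Without local integrability, even the bound $\lambda\geq1$ fails.

\begin{proposition}\label{prop:small}
The foliation of the $(y,y')$-plane defined by
\[
  y''+7yy'+6y^3-2y^2-4y=0
\]
has $c_1^2=1/15$ and $c_2=1$. Its slope is $3/4$.
\end{proposition}

We do not know whether the slopes of all foliations of general type
have a positive lower bound.

\subsection*{Outline of the proof}

We construct a birational model carrying an exceptional $\bQ$-divisor
$E$ with $P\cdot E=0$ and $E^2=-\cint(\cF)$. In the simplest case,
$\Sigma$ consists of Morse points and $E$ is the exceptional divisor of
their blow-up. For transcendental $\cF$, we prove that $P-E$ is
pseudo-effective. If no invariant curve is negative on $P-E$, we also
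prove that $P-\frac12E$ is nef, and then
\[
  0\leq(P-E)\cdot\bigl(P-\tfrac12E\bigr)
  =c_1^2(\cF)-\tfrac12\cint(\cF).
\]

Both statements come from sections vanishing to high order along the
leaves. This is the method of the algebraicity theorems of Bost,
Bogomolov--McQuillan and Campana--P\u aun \cite{Bos01,BM16,CP19}.
The new point is that a local first integral forces the leading term of
such a section to vanish to high order at the singular point.

In general, the invariant curves that are negative on $P-E$ form a
graph, and the nef divisor must be corrected along it. The correction
is an effective resistance, modeled on Zhang's admissible dualizing
sheaf \cite{Zha93}. An elementary estimate shows that it does not
weaken the inequality.

\section{Holonomy, Chern numbers, and null curves}

This section collects the known facts that we use. Our general
reference is \cite{Bru15}.

\subsection{Reduced singularities and holonomy}

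An integrable reduced singularity has a first integral $x^ay^b$ in
suitable coordinates, with $a,b$ coprime positive integers. We use the
following properties; see \cite{MM80} and \cite[Chapter~1]{Bru15}.

\begin{itemize}
\item[(H1)] A non-degenerate reduced singularity is integrable if and
only if the holonomy of one separatrix has finite order. For the first
integral $x^ay^b$, the holonomy of $(x=0)$ has order $a$, and every
holonomy-invariant germ on a transversal is a holomorphic function of
$x^ay^b$.
\item[(H2)] A saddle-node is not integrable. Its strong separatrix has
holonomy of infinite order. Along a weak separatrix, a local generator
of $\cF$ vanishes to order at least two.
\end{itemize}

Blowing up a regular or an integrable point creates only integrable
singularities. By (H1) and (H2), blowing up any other reduced
singularity creates a non-integrable one. Hence local integrability can
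be tested on any reduced model.

If a reduced model has no saddle-nodes, then \eqref{eq:chern} holds on
it even when it is not relatively minimal. Indeed, blowing up a regular
point only creates a singularity on the negative part, and blowing up a
non-degenerate reduced point preserves $\sum\beta_p$, because
$\frac1{ab}=\frac1{a(a+b)}+\frac1{b(a+b)}$.

\subsection{Null curves}

Let $(X,\cF)$ be relatively minimal of general type, with $K_\cF=P+N$.
The connected components of $\Supp N$ are the maximal $\cF$-chains.
Each of them contracts to a cyclic quotient singularity of some order
$n\geq2$, and the foliation is regular on the smooth chart of this
singularity. Exactly one invariant branch outside the chain meets it.
This branch has holonomy of order $n$ and local intersection number
$1/n$ with $N$. See \cite[Chapter~8]{Bru15} and \cite[\S2]{GHL26}.

For an invariant irreducible curve $C$ of geometric genus $g$, one has
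\begin{equation}\label{eq:degree}
  K_\cF\cdot C=2g-2+\sum z.
\end{equation}
Here the sum is over the branches of $C$ at singular points of $\cF$,
and $z\geq1$ is the vanishing order of a local generator along the
branch.

\begin{theorem}[{\cite[III.3.2]{McQ08}; see also
\cite[Theorem~2.16]{CF18}}]\label{thm:null}
The curves $C$ with $P\cdot C=0$ are invariant and rational. Each
connected component of their union is negative definite and is one of
the following:
\begin{enumerate}
\item a maximal $\cF$-chain;
\item a chain of smooth curves disjoint from $\Supp N$;
\item a chain of smooth curves outside $\Supp N$, together with two
$(-2)$-curves which are maximal $\cF$-chains and meet the same end
component;
\item a cycle, or a single nodal curve, disjoint from $\Supp N$, whose
nodes are the only singular points of $\cF$ on it.
\end{enumerate}
\end{theorem}

\section{Toric charts at the integrable singularities}\label{sec:toric}

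In Sections~\ref{sec:toric}--\ref{sec:nef}, the foliated surface
$(X,\cF)$ is relatively minimal, transcendental and of general type.
We first express $\cint(\cF)$ as a self-intersection number.

\subsection{Saddles and their lengths}

Let $\pi\colon X\to X_0$ contract $\Supp N$ and every connected
component in Theorem~\ref{thm:null} that meets $\Sigma$. Let $\cF_0$ be
the induced foliation. We call the points of $\pi(\Sigma)$
\emph{saddles}. The remaining singular points of $X_0$ are images of
maximal $\cF$-chains, and we call them \emph{terminal}.

For a toric surface germ with lattice $\Lambda$ and cone $\sigma$, we
write $x^\mu$ for the character of $\mu\in\Lambda^\vee$. A vector
$e\in\Lambda$ defines a vector field $\partial_e$ by
$\partial_ex^\mu=\langle\mu,e\rangle x^\mu$.

\begin{lemma}\label{lem:charts}
The surface $X_0$ is projective with quotient singularities, and
$P=\pi^*K_{\cF_0}$. For each saddle $o$ there are a toric germ $U$ and
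a finite map $U\to(X_0,o)$ of degree $\iota\in\{1,2\}$, \'etale outside
the origin, with the following properties.
\begin{enumerate}
\item The foliation on $U$ has a first integral $t=x^{\mu_0}$, with
$\mu_0$ primitive and interior to $\sigma^\vee$. It is generated by
$\partial_e$, where $e$ is a primitive vector of $\ker\mu_0$.
\item If $\iota=2$, the covering involution exchanges the two boundary
curves of $U$.
\item The segment $\sigma\cap\{\mu_0=1\}$ has the form $[w_0,w_0+Le]$,
where
\[
  L=\iota\sum_{p\in\Sigma\cap\pi^{-1}(o)}\beta_p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in\Sigma$ lies on no null curve, take $U=(X,p)$. Otherwise let
$D$ be the connected null component through $p$. Suppose that a null
curve disjoint from $\Supp N$ has a branch at an integrable point. By
\eqref{eq:degree}, it has exactly one further branch at a singular
point, and there $z=1$. The two local holonomies are mutually inverse,
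so the second point is integrable by (H1) and (H2). It follows that all
singular points on $D\setminus\Supp N$ are integrable.

Suppose that $D=\bigcup C_i$ is of type (4), and let $d_i$ be the order
of the holonomy of $C_i$. At each node, the local first integral has
divisor $\sum d_iC_i$. The Camacho--Sad formula then gives
$(\sum d_iC_i)^2=0$, contrary to negative definiteness. Thus $D$ is of
type (2) or (3). By relative minimality and negative definiteness, its
components have self-intersection at most $-2$. It therefore contracts
to a cyclic or dihedral quotient singularity. Such singularities are
rational, so $X_0$ is projective. Since $N$ is contracted and $P$ is
trivial on the contracted curves, $P=\pi^*K_{\cF_0}$.

Let $D$ be of type (2), and take $U=(X_0,o)$. By (H1), a first integral
at one end of $D$ extends successively along its components. It
descends to a function on $U$ that vanishes exactly on the two
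separatrices leaving the ends of $D$. These separatrices form a log
canonical boundary, so their preimage in the smooth chart is an
ordinary node. Semi-invariant equations of its two branches make $U$ a
toric germ with this boundary. The first integral is then a character
times a unit. Absorbing the unit into a coordinate gives (1).

Let $D$ be of type (3). The sum of the two $(-2)$-curves has even degree
on every component of $D$. As the singularity is rational, a
neighborhood of $D$ has a double cover branched along these two curves.
Their preimages are $(-1)$-curves that contract to regular points of
the foliation. What remains is a chain of type (2), reversed by the
involution, with two singular points over each point of
$\Sigma\cap D$. Its contraction is the required germ $U$.

Finally, the minimal resolution of $U$ subdivides $\sigma$ into smooth
cones. On such a cone, $\mu_0$ has coprime coordinates $(a,b)$. The part
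of the segment lying in it joins $(1/a,0)$ to $(0,1/b)$, so its length
with respect to $e=(-b,a)$ is $1/ab$. Summing gives (3).
\end{proof}

From now on, the letter $b$ denotes a \emph{saddle branch}, that is, a
germ of invariant curve at a saddle of $X_0$. If $\iota=1$, the saddle
has two branches $b$ and $b^*$. If $\iota=2$, it has one, and we set
$b^*=b$. Write $L_b$ for the length $L$ in Lemma~\ref{lem:charts}.
Then
\begin{equation}\label{eq:length}
  \cint(\cF)=\frac12\sum_bL_b.
\end{equation}
When working with $b$, we orient the segment so that the boundary curve
of the ray through $w_0$ maps to $b$, and we put
\[
  w_u:=w_0+ue\qquad(0\leq u\leq L_b).
\]
Let $a_b$ be the vanishing order of $t$ along this boundary curve. Then
$a_bw_0$ is the primitive vector of the ray, and $a_b$ is the order of
the holonomy of $b$.

\subsection{The divisor $E$}

Let $\rho\colon Y\to X_0$ be given, on each chart $U$, by the toric
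blow-up along the ray through the midpoint $w_{L/2}$. When $\iota=2$,
the involution exchanges the two primitive boundary vectors and fixes
this monomial valuation, so the blow-up descends. The surface $Y$ is
projective and $\bQ$-factorial. We keep the letter $P$ for
$\rho^*K_{\cF_0}$, and we identify curves on $X_0$ with their strict
transforms on $Y$.

For a saddle $o$, let $Z_o$ be the multiple of the exceptional curve
over $o$ for which
\begin{equation}\label{eq:pullback}
  \rho^*D=\rho_*^{-1}D+w_{L/2}(D)Z_o
\end{equation}
near $\rho^{-1}(o)$, for every $\bQ$-divisor $D$ on $X_0$. On the toric
chart, $Z_o$ is the exceptional part of the divisor of $t$. Since
$|\det(w_0,w_{L/2})|=L/2$, toric intersection theory and the projection
formula give
\begin{equation}\label{eq:Z}
  Z_o\cdot b=\frac2{a_bL_b},
  \qquad
  Z_o^2=-\sum_{b\text{ at }o}\frac2{L_b}.
\end{equation}
Set $E_o:=\frac L2Z_o$ and $E:=\sum_oE_o$. By \eqref{eq:length} and
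\eqref{eq:Z}, for every invariant curve $C\subset X_0$,
\begin{equation}\label{eq:E}
  P\cdot E=0,
  \qquad
  E^2=-\cint(\cF),
  \qquad
  E\cdot C=\sum_{b\subset C}\frac1{a_b}.
\end{equation}

\subsection{Spherical curves}

\begin{definition}
An invariant irreducible curve $C\subset X_0$ is \emph{spherical} if
$(P-E)\cdot C<0$.
\end{definition}

A spherical curve contains a saddle branch, so there are only finitely
many of them.

\begin{lemma}\label{lem:spherical}
Let $C$ be spherical.
\begin{enumerate}
\item Apart from saddles and terminal points, $C$ contains no singular
point of $\cF_0$. On $Y$, it is disjoint from the strict transforms of
all other invariant curves.
\item Its holonomy group is cyclic, of some order $d$. The associated
branched cover $\widetilde C$ of its normalization is $\bP^1$, and
$a_b\in\{1,d\}$ for all $b\subset C$.
\item Call the points of $\widetilde C$ over the saddle branches
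\emph{marked}. Let $b_1,\dots,b_k$ be the branches under them, so that
$b$ is listed $d/a_b$ times, and put $a_i=a_{b_i}$, $L_i=L_{b_i}$. Then
$k\geq3$, and on $Y$
\[
  P\cdot C=\frac{k-2}d,
  \qquad
  E\cdot C=\frac kd,
  \qquad
  C^2=-\frac2d\sum_{i=1}^k\frac1{a_iL_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:degree} and \eqref{eq:E},
\begin{equation}\label{eq:orbifold}
  0>(P-E)\cdot C
  =2g-2+\sum\Bigl(1-\frac1n\Bigr)
   +\sum_{b\subset C}\Bigl(1-\frac1{a_b}\Bigr)+\sum z.
\end{equation}
The first sum is over the terminal points of $C$, and the last is over
its branches at the remaining singular points, which are not
integrable. Thus $g=0$. If the last sum is nonempty, it has the single
term $z=1$, and at most one of the numbers $n,a_b$ exceeds $1$. The
holonomy around the non-integrable point then has finite order,
contradicting (H1) and (H2). This proves the first assertion of (1).
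The second follows because $\rho$ separates the two branches at a
saddle, and only one invariant branch passes through a terminal point.

By \eqref{eq:orbifold}, the sphere with cone points of orders $n$ and
$a_b$ has positive orbifold Euler characteristic. Its orbifold
fundamental group is finite and maps onto the holonomy group. A finite
group of germs of biholomorphisms of $(\bC,0)$ is cyclic. The cover
$\widetilde C$ has ramification indices exactly $n$ and $a_b$, so its
Euler characteristic is $-d(P-E)\cdot C>0$. Hence
$\widetilde C\simeq\bP^1$ and $(P-E)\cdot C=-2/d$. A nontrivial cyclic
cover $\bP^1\to\bP^1$ is totally ramified at two points and \'etale
elsewhere. This proves (2).

The first two formulas of (3) now follow from \eqref{eq:E}. The strict
transform of $C$ on $X$ meets $\Sigma$ and is not contracted by $\pi$,
so $P\cdot C>0$ and $k\geq3$. A holonomy-invariant germ of order $d$ on
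a transversal extends to a first integral along $C$. By (H1), it
extends across the terminal points, and near the point of $C\subset Y$
given by $b$ it equals $t^{d/a_b}$ times a unit. Its divisor near $C$ is
therefore $dC$, plus $(d/a_b)Z_o$ near each such point. This divisor has
degree zero on $C$, and \eqref{eq:Z} gives the value of $C^2$.
\end{proof}

\section{Auxiliary sections and the pseudo-effectivity of
\texorpdfstring{$P-E$}{P-E}}

The transcendence of $\cF$ enters through the theorem of Jouanolou
\cite{Jou78}: there are only finitely many invariant algebraic curves,
and every leaf not contained in one of them is Zariski dense.

\subsection{Sections of high order along the leaves}

Fix a very ample line bundle $A$ on $X_0$. Let $\nu\colon S\to X$ be
either the identity or the normalization of a non-invariant irreducible
curve. Consider
\[
  s\in V_m:=H^0(S,\nu^*\pi^*A^m)\otimes H^0(X_0,A^m).
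\]
Trivialize the line bundles locally, and let a local generator $v$ of
the foliation act on the second variable. The \emph{order} of $s$ is the
least $j$ such that
\[
  f:=(v^js)\big|_{\operatorname{graph}(\nu)}
\]
is not identically zero. It is finite for $s\neq0$, since the leaf
through the image of a general point of $S$ is Zariski dense. As the
lower derivatives vanish on the graph, the expressions $f\,v^{-j}$ glue
to a nonzero section of $\nu^*(\pi^*A^{2m}\otimes K_\cF^j)$, the
\emph{leading term} of $s$.

\begin{lemma}\label{lem:aux}
There are nonzero sections $s\in V_m$ whose orders $j=j(m)$ satisfy
$j/m\to\infty$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Filter $V_m$ by the order. The leading term embeds the $i$-th graded
piece in a space of dimension $O((m+i)^{\dim S})$. If $j$ is the largest
order that occurs, then $\dim V_m=O((m+j)^{\dim S+1})$. But $\dim V_m$
grows like $m^{\dim S+2}$.
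\end{proof}

The section $s$ is defined on $X_0$ in its second variable. We may thus
compute $f$ on a smooth chart of $X_0$, or on a toric chart $U$ with
$v=\partial_e$. It is holomorphic there, and $v^{-1}$ generates the
pullback of $K_{\cF_0}$, because the chart is \'etale in codimension
one. We always compute $f$ in this way.

\subsection{Vanishing at the saddles}

\begin{proposition}\label{prop:pseff}
The divisor $P-E$ is pseudo-effective.
\end{proposition}

\begin{proof}
Take $S=X$, and let $s$ be as in Lemma~\ref{lem:aux}. Its leading term
defines an effective divisor $D\sim2mA+jK_{\cF_0}$ on $X_0$, whose
pullback to a toric chart $U$ is the divisor of $f$. On $U\times U$,
expand
\[
  s=\sum_{\mu',\mu''\in\sigma^\vee\cap\Lambda^\vee}
  s_{\mu',\mu''}\,x^{\mu'}\otimes x^{\mu''}.
\]
The coefficient of $x^\mu$ in the restriction of $\partial_e^is$ to the
diagonal is the finite sum
\[
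  \sum_{\mu'+\mu''=\mu}s_{\mu',\mu''}\langle\mu'',e\rangle^i.
\]
Suppose that $x^\mu$ occurs in $f$. This sum then vanishes for $i<j$
and not for $i=j$. By the Vandermonde determinant, the integer
$\langle\mu'',e\rangle$ takes at least $j+1$ values. On the other hand,
$Le=w_L-w_0$, and both $\mu''$ and $\mu-\mu''$ are nonnegative on
$\sigma$. Hence
\[
  -\langle\mu,w_0\rangle\leq L\langle\mu'',e\rangle
  \leq\langle\mu,w_L\rangle.
\]
It follows that $jL\leq2\langle\mu,w_{L/2}\rangle$. Thus
$w_{L/2}(D)\geq jL/2$ at every saddle, and \eqref{eq:pullback} gives
$\rho^*D\geq jE$. The class of $P-E+\frac{2m}j\rho^*A$ is therefore
effective. Let $m\to\infty$.
\end{proof}

\section{Resistances and a nef divisor}\label{sec:nef}

We now construct a nef divisor to intersect with $P-E$. It helps to
think of the saddles as wires of length $L$ and of the covers
$\widetilde C$ as junctions. A wire is grounded at a branch that lies on
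no spherical curve.

\subsection{The resistance divisor}

For each saddle branch $b$ we define numbers $R_b^{(n)}\geq0$, starting
with $R_b^{(0)}=0$. If $b$ lies on no spherical curve, put
$R_b^{(n)}=0$ for all $n$. If $b$ lies on a spherical curve, number the
marked points so that $b_1=b$, and set
\begin{equation}\label{eq:recursion}
  \frac1{a_1R_b^{(n+1)}}
  =\sum_{i=2}^k\frac1{a_i\bigl(L_i+R^{(n)}_{b_i^*}\bigr)}.
\end{equation}

\begin{lemma}
Each sequence $R_b^{(n)}$ converges to a finite limit $R_b$.
\end{lemma}

\begin{proof}
The sequences are nondecreasing, by induction. We claim that
$\sum_{i\geq2}a_1/a_i\geq3/2$. The sum has at least two terms. If
$a_1=d$, each is at least $1$. If $a_1=1<d$, then $d-1$ of them equal
$1$, and for $d=2$ every term is at least $1/2$. This proves the claim.
By \eqref{eq:recursion} and induction, $R_b^{(n)}\leq2\max_{b'}L_{b'}$.
\end{proof}

For a spherical curve $C$, a saddle branch $b$ and $0\leq u\leq L_b$,
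define
\[
  \frac1{r_C}:=\sum_{i=1}^k\frac1{a_i(L_i+R_{b_i^*})},
  \qquad
  r_b(u):=\frac{(u+R_b)(L_b-u+R_{b^*})}{L_b+R_b+R_{b^*}}.
\]
The function $r_b$ is concave, and $r_{b^*}(u)=r_b(L_b-u)$. Passing to
the limit in \eqref{eq:recursion} shows that $r_b(0)=r_C/a_b$ if $b$
lies on the spherical curve $C$. For the other branches, $r_b(0)=0$.
On $Y$, consider the $\mathbb R$-divisors
\[
  \Gamma:=\sum_{C\text{ spherical}}r_C\,C+\sum_or_b(L_b/2)\,Z_o,
  \qquad
  M:=P-\Gamma,
\]
where $b$ is any branch at $o$. On a toric chart, the function
$u\mapsto w_u(\Gamma)$ agrees with $r_b$ at $0$, $L_b/2$ and $L_b$, and
is affine in between. Therefore
\begin{equation}\label{eq:interpolation}
  w_u(\Gamma)\leq r_b(u).
\end{equation}
Put
\[
  c_b:=\frac{R_b}{L_b+R_b+R_{b^*}},
  \qquad
  \varepsilon_b:=\frac{L_b}{L_b+R_b+R_{b^*}}=1-c_b-c_{b^*}.
\]
On a spherical curve we write $c_i,\varepsilon_i$ for the values at
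$b_i$. Since $c_b=r_b(0)/(L_b+R_{b^*})$, we have
\begin{equation}\label{eq:currents}
  c_i=\frac{r_C}{a_i(L_i+R_{b_i^*})},
  \qquad
  \sum_{i=1}^kc_i=1.
\end{equation}

\begin{lemma}\label{lem:invariant}
The divisor $M$ is nonnegative on every invariant curve of $Y$. For a
saddle $o$ and a spherical curve $C$,
\[
  M\cdot E_o=\frac14\sum_{b\text{ at }o}L_b(1-2c_b),
  \qquad
  M\cdot C=\frac1{2d}\sum_{i=1}^k\varepsilon_i.
\]
\end{lemma}

\begin{proof}
The definition of $r_b$ gives
\[
  r_b(L_b/2)-r_b(0)
  =\frac{L_b}2\Bigl(1-2c_b-\frac{\varepsilon_b}2\Bigr).
\]
By \eqref{eq:Z}, the number $M\cdot E_o$ is the sum of these
differences over the branches at $o$. Over these branches,
$\sum(1-2c_b)=\sum\varepsilon_b>0$. This gives the first formula and
its positivity.

For every invariant curve $C\subset X_0$, equation \eqref{eq:Z} and
Lemma~\ref{lem:spherical} give
\[
  \Gamma\cdot C
  =\sum_{b\subset C}\frac{2\bigl(r_b(L_b/2)-r_b(0)\bigr)}{a_bL_b}
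  =\sum_{b\subset C}\frac1{a_b}
   \Bigl(1-2c_b-\frac{\varepsilon_b}2\Bigr).
\]
If $C$ is not spherical, this is at most $E\cdot C\leq P\cdot C$. If $C$
is spherical, it equals $(k-2-\frac12\sum\varepsilon_i)/d$ by
\eqref{eq:currents}, and the second formula follows.
\end{proof}

\subsection{A Schwarz lemma along the leaves}

Let $S$ be the normalization of a non-invariant curve, let
$0\neq s\in V_m$, and let $z$ be a local parameter at a point of $S$. We
regard $s$ as a family of sections of $A^m$ on $X_0$ depending on $z$.
All Puiseux series in $z$ are convergent, and $\ord z=1$. We restrict
$s$ to two kinds of families of pieces of leaves. For small $z\neq0$
these pieces are Zariski dense, so the restrictions are nonzero.

\smallskip
\noindent\emph{Annuli.}
An \emph{annulus} at $b$ is a family $t=c(z)$ in the toric chart, where
$c$ is a nonzero Puiseux series with $\theta:=\ord c>0$. Choose a
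character $\tau=x^{\mu_1}$ with $\langle\mu_1,e\rangle=1$. Then
$(t,\tau)$ are coordinates on the torus and
$\partial_e=\tau\partial_\tau$. On the annulus, write
$s=\sum_ls_l(z)\tau^l$, and put
\[
  F(u):=\min_l\Bigl(\frac{\ord s_l}\theta
  +l\langle\mu_1,w_u\rangle\Bigr)
  \qquad(0\leq u\leq L_b).
\]
The $l$-th term is affine of slope $l$. It is nonnegative on $[0,L_b]$,
since $s$ is holomorphic on $U$, and its values at the endpoints lie in
a discrete set independent of $l$. Thus $F$ is nonnegative, concave and
piecewise affine. Reversing the orientation gives an annulus at $b^*$,
with function $F(L_b-u)$.

Substitute $\tau=\tau_0(z)\zeta$, where $\tau_0$ is a Puiseux series of
order $\theta\langle\mu_1,w_u\rangle$ and $0\leq u<L_b$. Then $s$
becomes holomorphic in a root of $z$ and in $\zeta\neq0$, with $|\zeta|$
small if $u=0$. We obtain
\begin{equation}\label{eq:expansion}
  s=z^{\theta F(u)}\bigl(Q_u(\zeta)+o(1)\bigr),
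\end{equation}
where $Q_u$ is a Laurent series with lowest exponent $F'(u+)$. For
$u>0$, it is a Laurent polynomial with highest exponent $F'(u-)$.

\smallskip
\noindent\emph{Plaques.}
Let $C$ be spherical. At a point of $C$ that is not a saddle, take
coordinates $(\xi,y)$ with $C=(y=0)$ and $v=\partial_\xi$, using the
smooth chart if the point is terminal. A \emph{plaque} is a family
$y=\varphi(z)$, where $\varphi$ is a nonzero Puiseux series with
$\eta:=\ord\varphi>0$. On it,
\[
  s=z^{\eta h}\bigl(\bar s(\xi)+o(1)\bigr),
\]
with $h\geq0$ and $\bar s$ a nonzero local section of $A^m$ along $C$.
We call $h$ the \emph{height} of the plaque.

Transport by holonomy preserves $\eta$ and $h$, and continues $\bar s$
analytically. A loop with trivial holonomy returns the same plaque.
Over a terminal point, $\xi$ is a local coordinate on $\widetilde C$.
Hence $\bar s$ is a holomorphic section of the pullback of $A^m$ to the
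complement of the marked points in $\widetilde C$.

Near the $i$-th marked point, the transported plaque lies in an annulus
at $b_i$ with $\theta=a_i\eta$. Let $F_i$ be its function. In
\eqref{eq:expansion} with $u=0$, the toric coordinate of $b_i$ tends to
a nonzero multiple of $\zeta^{a_i}$ as $z\to0$. So $\zeta$ is a local
coordinate on $\widetilde C$ at the marked point, and $\bar s=Q_0$ up to
a nonzero constant. Thus $\bar s$ is meromorphic there, of order
$F_i'(0+)$. If $\bar s$ has $j_0$ zeros away from the marked points,
counted with multiplicity, then
\begin{equation}\label{eq:balance}
  a_iF_i(0)=h,
  \qquad
  j_0+\sum_{i=1}^kF_i'(0+)=dm\,A\cdot C.
\end{equation}
Conversely, every annulus at a branch $b\subset C$ restricts to a plaque
near $b$, and occurs among the $k$ annuli of that plaque.

In the rest of this section, the constants in $O(m)$ may depend on $n$,
but not on $s$, $m$, the annulus or the plaque.

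\begin{lemma}\label{lem:schwarz}
For every $n\geq0$ and every annulus at $b$,
\begin{align}
  \bigl(u+R_b^{(n)}\bigr)F'(u-)&\leq F(u)+O(m),\label{eq:left}\\
  -\bigl(L_b-u+R_{b^*}^{(n)}\bigr)F'(u+)&\leq F(u)+O(m).\label{eq:right}
\end{align}
At an endpoint, both derivatives mean the one that exists.
\end{lemma}

\begin{proof}
Reversing the orientation exchanges the two inequalities. By concavity,
$F(u)\geq F(0)+uF'(u-)$ and $F'(u-)\leq F'(0+)$. It therefore suffices
to prove \eqref{eq:left} for $u=0$, which we do by induction on $n$. If
$R_b^{(n)}=0$, it holds because $F\geq0$.

Assume the lemma for $n$, and let $b=b_1$ lie on a spherical curve. Let
$F=F_1,\dots,F_k$ be the functions of the associated plaque, of height
$h$. By \eqref{eq:right} and \eqref{eq:balance},
\begin{equation}\label{eq:outgoing}
  -F_i'(0+)\leq\frac h{a_i\bigl(L_i+R^{(n)}_{b_i^*}\bigr)}+O(m).
\end{equation}
Sum over $i\geq2$, and use \eqref{eq:balance} and \eqref{eq:recursion}.
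This gives
\[
  F_1'(0+)\leq\frac h{a_1R_b^{(n+1)}}+O(m)
  =\frac{F_1(0)}{R_b^{(n+1)}}+O(m).\qedhere
\]
\end{proof}

\subsection{Nefness}

\begin{proposition}\label{prop:nef}
The divisor $M$ is nef.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invariant}, it remains to consider a non-invariant
irreducible curve $D$. Let $S$ be its normalization, and let $s$ be as
in Lemma~\ref{lem:aux}, of order $j$. At $q\in S$, lift the germ
$(S,q)\to X_0$ to a Puiseux arc in a chart. Then $f$ is a Puiseux series
with $\ord_qf\geq0$. A suitable power of the leading term is a section
of the pullback of a multiple of $2mA+jK_{\cF_0}$ that is Cartier.
Taking degrees gives
\begin{equation}\label{eq:total}
  \sum_{q\in S}\ord_qf=2m\,A\cdot D+j\,P\cdot D.
\end{equation}
Let $(\Gamma\cdot D)_q$ be the local intersection number on $Y$. It is
zero for all but finitely many $q$. By \eqref{eq:total} and
$m/j\to0$, it is enough to prove that at each of these points
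\begin{equation}\label{eq:local}
  \liminf_{m\to\infty}\frac{\ord_qf}j\geq(\Gamma\cdot D)_q.
\end{equation}

Suppose that $q$ maps to a saddle. The orders of the characters along
the arc are given by a vector $\theta w_u$ with $\theta>0$ and
$0<u<L_b$. The arc has the form $t=c(z)$, $\tau=\tau_0(z)$ with
$\ord c=\theta$, so it lies on an annulus. In \eqref{eq:expansion}, the
function $s$ vanishes to order at least $j$ at $\zeta=1$ for all $z$.
So does $Q_u$, and therefore
\[
  j\leq F'(u-)-F'(u+).
\]
Since $f$ is the value of $(\zeta\partial_\zeta)^js$ at $\zeta=1$, we
also have $\ord_qf\geq\theta F(u)$. By Lemma~\ref{lem:schwarz},
\[
  j\leq\bigl(F(u)+O(m)\bigr)
  \Bigl(\frac1{u+R_b^{(n)}}+\frac1{L_b-u+R_{b^*}^{(n)}}\Bigr).
\]
Let $m\to\infty$ and then $n\to\infty$. The left side of
\eqref{eq:local} is then at least $\theta r_b(u)$. By
\eqref{eq:interpolation}, this is at least
$\theta w_u(\Gamma)=(\Gamma\cdot D)_q$.

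Otherwise $q$ maps to a point of a spherical curve $C$ that is not a
saddle. The arc lies on a plaque with $\eta=(C\cdot D)_q$, of some
height $h$. As before, $\ord_qf\geq\eta h$, and $\bar s$ vanishes to
order at least $j$ at an unmarked point of $\widetilde C$. Sum
\eqref{eq:outgoing} over all marked points and use \eqref{eq:balance}:
\[
  j\leq h\sum_{i=1}^k\frac1{a_i\bigl(L_i+R^{(n)}_{b_i^*}\bigr)}+O(m).
\]
Taking the same two limits, the left side of \eqref{eq:local} is at
least $\eta r_C=(\Gamma\cdot D)_q$.
\end{proof}

\section{The slope inequality and the critical slope}

We now prove the results stated in the introduction.

\subsection{The slope inequality}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
We may assume that $(X,\cF)$ is relatively minimal. By
Proposition~\ref{prop:pseff}, the divisor $P-E$ has a Zariski
decomposition. By Lemma~\ref{lem:spherical}, the coefficient of a
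spherical curve $C$ in its negative part is at least
\[
  x_C:=\frac{(P-E)\cdot C}{C^2}
  =\Bigl(\sum_{i=1}^k\frac1{a_iL_i}\Bigr)^{-1}.
\]
Thus $P-E-\sum x_CC$ is pseudo-effective, and
Proposition~\ref{prop:nef} gives $M\cdot(P-E-\sum x_CC)\geq0$. By
Lemmas~\ref{lem:spherical} and~\ref{lem:invariant}, this means
\[
  P^2\geq\frac14\sum_bL_b(1-2c_b)
  +\sum_C\frac1d\Bigl((k-2)r_C+\frac{x_C}2\sum_i\varepsilon_i\Bigr),
\]
where $d$ and $k$ depend on $C$. For each spherical curve put
\[
  q_i:=\frac{L_i}{L_i+R_{b_i^*}}\in(0,1].
\]
Then $\varepsilon_i=(1-c_i)q_i$, and $a_iL_ic_i=r_Cq_i$ by
\eqref{eq:currents}. Hence
$\sum_{b\subset C}L_bc_b=\frac{r_C}d\sum_iq_i$. Branches on no spherical
curve have $c_b=0$. Using \eqref{eq:length}, we obtain
\[
  P^2-\frac12\cint(\cF)\geq\sum_C\frac{r_C}{2d}\,T_C,
  \qquad
  T_C:=2(k-2)-\sum_iq_i+\frac{x_C}{r_C}\sum_i(1-c_i)q_i.
\]

It remains to show that $T_C\geq0$. This is clear if $k\geq4$, and also
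if $k=3$ and $\sum q_i\leq2$. Suppose that $k=3$ and $\sum q_i>2$, and
let $q_1$ be the smallest of the $q_i$. Since $\sum c_i=1$,
\[
  \frac{r_C}{x_C}=\sum_i\frac{c_i}{q_i}\leq\frac1{q_1},
  \qquad
  \sum_i(1-c_i)q_i\geq\sum_iq_i-1>1.
\]
Therefore $T_C\geq2-q_2-q_3\geq0$, which proves
$\cint(\cF)\leq2c_1^2(\cF)$.

If $\cF$ is locally integrable, then $c_2(\cF)=\cint(\cF)$. The last
assertion follows, since $c_2\leq2c_1^2$ is equivalent to
$\lambda\geq4$.
\end{proof}

\subsection{Slope less than four}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
On a reduced model, a rational first integral has no point of
indeterminacy, since only finitely many invariant branches pass through
each point. Hence an algebraically integrable foliation is locally
integrable. Conversely, by Theorem~\ref{thm:slope}, a locally integrable
foliation of slope less than $4$ is not transcendental. The genus bound
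is \eqref{eq:CHX}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pclosed}]
Being $p$-closed for almost all primes is a birational property, so we
may pass to a reduced model. A canonical singularity of such a foliation
on a smooth surface has a holomorphic first integral, by
\cite[Theorem~1.5(1)]{Liu26}, which builds on \cite{McQ08,MM80}. Reduced
singularities are canonical, so Theorem~\ref{thm:below} applies.
\end{proof}

\subsection{Lins Neto families}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $B$ be an elliptic curve with invariant form $dz$. Let $C\to B$ be a
connected double cover with $e\geq0$ branch points, so that
$\deg K_C=e$, and let $\alpha$ be the pullback of $dz$. On $B\times B$,
take the exterior product $L_0$ of line bundles of degrees $a\geq2$ and
$2$, and a general curve $D_0\in|2L_0|$. Since $2L_0$ generates
$2$-jets, $D_0$ is smooth and its second projection is simply ramified.
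Moreover, the fibers of the first projection over the branch points are
transverse to $D_0$ and avoid these ramification points.

Let $L$ and $D$ be the pullbacks of $L_0$ and $D_0$ to $C\times B$.
Then $D$ is smooth. The form $\omega_t=dz-t\alpha$ has no zeros on
$C\times B$. Its restriction to $D$ has simple zeros for $t=0$, and
hence for all $t$ outside a finite set, which we discard.

Let $X\to C\times B$ be the double cover defined by $L$ and $D$, and let
$\cF_t$ be given by the pullback of $\omega_t$. Its singular points lie
over the zeros of $\omega_t|_D$. At such a zero we can write
$\omega_t=dy$ and $D=(y=\xi^2)$. On the cover $w^2=y-\xi^2$, the first
integral is $\xi^2+w^2$. So all singular points are Morse, with
$\beta_p=1$. The divisor $K_{\cF_t}=K_X$ is the pullback of the ample
divisor $K_{C\times B}+L$. Hence $N=0$, and
\[
  c_1^2(\cF_t)=8(2a+e),
  \qquad
  c_2(\cF_t)=\deg K_D=4(8a+e),
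  \qquad
  \lambda(\cF_t)=4+\frac{4e}{4a+e}.
\]
As $a\geq2$ and the even number $e\geq0$ vary, the slope takes every
rational value in $[4,8)$. For slope $8$, take $e>0$ and the forms
$\alpha_2-t\alpha_1$, $t\neq0$, on $X=C\times C$. They have $e^2$ Morse
zeros, and $c_1^2=2e^2$.

In each case, $\cF_t$ is the pullback of the linear foliation
$dz_2=t\,dz_1$ under a finite map $X\to B\times B$. It is algebraically
integrable exactly when $t\in\operatorname{End}(B)\otimes\bQ$. The
corresponding elliptic curves in $B\times B$ have unbounded degree.
Since $K_X$ is ample, the number $2g-2=K_X\cdot\Phi$ is unbounded as
well, where $\Phi$ is a general leaf.

For the example on $\bP^1\times\bP^1$, we use Lins Neto's pencil $\cG_t$
of plane foliations of degree four, generated by
\[
  (x^3-1)(x-ty^2)\partial_x+(y^3-1)(y-tx^2)\partial_y.
\]
We need the following facts from \cite{Lin02}. The nine lines
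$(x^3-1)(y^3-1)(x^3-y^3)=0$ are invariant and meet in twelve triple
points, four on each line. For $t$ outside a finite set, these twelve
points are radial singularities, and the other nine singularities have
first integrals of type $x^3y$. The algebraically integrable members
form a countable set, and their degrees are unbounded.

Let $\bP^1\times\bP^1\to\bP^2$ be the double cover branched along a
general conic, and let $\cF_t$ be the pullback of $\cG_t$. For all but
finitely many $t$, the conic avoids $\Sing(\cG_t)$ and has only simple
tangencies with $\cG_t$. By the tangency formula there are
$3\cdot2+4=10$ of them. Thus $\cF_t$ has $24$ radial points, $18$ points
of type $x^3y$, and $10$ Morse points.

Blow up the radial points on both surfaces. The foliations become
reduced, with only integrable singularities. Downstairs, let $H$ be the
class of a line, $E_i$ the twelve exceptional curves, and $\ell_j$ the
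strict transforms of the nine lines. By the foliated Riemann--Hurwitz
formula (\cite[Chapter~2]{Bru15}, \cite[Proposition~4.1]{Xu26}), the
canonical divisor of the foliation upstairs is the pullback of
\[
  \Bigl(3H-\sum E_i\Bigr)+H=\frac13\sum\ell_j+H.
\]
This class has degree zero on each $\ell_j$, so it is nef, and its
square is $4$. Hence
\[
  c_1^2(\cF_t)=8,
  \qquad
  c_2(\cF_t)=\frac{18}3+10=16,
  \qquad
  \lambda(\cF_t)=4.
\]
The foliation $\cF_t$ is algebraically integrable exactly when $\cG_t$
is. The blown-up surface and the big class $K_{\cF_t}$ do not depend on
$t$, so leaves of unbounded degree have unbounded genus.
\end{proof}

\subsection{A foliation of slope \texorpdfstring{$3/4$}{3/4}}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
On $W=\bP(1,2,3)$, with coordinates $(x,y,z)$ and $H=\cO_W(1)$, consider
the foliation defined by the vector field
\[
  y\,\partial_x+z\,\partial_y+(2y^2+4x^2y)\,\partial_z
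\]
of weighted degree one. In the chart $x=1$, with $w=z-2y^2$, it is
generated by
\[
  v=w\,\partial_y-\bigl(7yw+2y(y-1)(3y+2)\bigr)\,\partial_w,
\]
which is the given equation. Along $x=0$, the homogeneous field is
nowhere proportional to the Euler field, so the foliation is regular on
the smooth charts there. Its canonical divisor is $H$, and $H^2=1/6$.

The singular points are $(y,w)=(0,0)$, $(1,0)$ and $(-2/3,0)$. The
eigenvalues of $v$ at these points are, respectively,
\[
  (2,-2),
  \qquad
  (-2,-5),
  \qquad
  \frac{7\pm\sqrt{-11}}3.
\]
The first and third points are reduced, with $\beta=1$ and $\beta=0$.
The second is linearizable by Poincar\'e's theorem. Let $W'\to W$ be its
blow-up with weights $(2,5)$ in linearizing coordinates. The exceptional
curve $T$ has $T^2=-1/10$. On the smooth charts, the new foliation is
regular along $T$ and transverse to it. Its canonical divisor is
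$K=H-T$, so $K^2=1/15$.

The identity $v(z-2y)=-(3y+2)(z-2y)$ shows that the irreducible curve
$z=2xy$ is invariant. At $(1,0)$ its equation has cofactor $-5$, so it
has weighted order $5$. Its strict transform $D\equiv3H-5T$ satisfies
$D^2=-1$. Since $W'$ has Picard number two, the negative curves $D$ and
$T$ span its cone of curves. As $K\cdot D=0$ and $K\cdot T=1/10$, the
divisor $K$ is nef.

On the minimal resolution of $W'$, the foliation is reduced and has no
saddle-nodes. The exceptional curves form $\cF$-chains and support the
negative part, and the positive part is the pullback of $K$. The only
singular points outside the negative part are $(0,0)$ and $(-2/3,0)$.
By \eqref{eq:chern}, $c_1^2=1/15$ and $c_2=1$. The slope is therefore
$12/16=3/4$.
\end{proof}

\end{document}
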